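\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}

\title{Peak-Preserving Time Scaling of Chaotic Systems:\\
Secure Communications at the Optimal Rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Materassi and Basso used time scalings to build a chaotic encryption scheme whose return map does not depend on the plaintext. We show that its return times do depend on it, and we construct a scheme in which every peak keeps both its height and its instant. The receiver makes no error under any noise of amplitude at most $\delta$. The scheme carries $E/\delta$ bits to first order, where $E$ is an explicit functional of the carrier, and this constant is optimal. With no key, it is perfectly secret against order $1/\delta$ exact adaptive measurements per unit time. It also leaks exponentially little to an intruder who records the whole signal in white noise of amplitude of order $\delta^{3/2}$. Both exponents are sharp. With a key as long as the message, it is secret against every passive attack.
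\end{abstract}

\section{Introduction}
Chaotic oscillators have been proposed as carriers of private messages ever since it was found that they can be synchronized through a scalar signal \cite{PC}. In Chaotic Shifting Key (CSK), the plaintext bit selects one of two oscillators, and the receiver reads it from a synchronization test. Many such schemes have been broken by plotting simple features of the signal. Examples are the heights of consecutive peaks, which form the Return Map (RM) \cite{PCe,LCA}, and the short-time periods \cite{AL}.

Materassi and Basso \cite{MB} let the bit change only the speed at which the oscillator runs along its orbit. Their Time Scale CSK (TS-CSK) is immune to the RM attack. For the Return Time Map (RTM), which also uses the times between peaks, they give a limit statement with no rate. Other attacks are discussed qualitatively, and decoding is supported by simulation. The later work on TS-CSK known to us concerns its realization in circuitry \cite{Brown,BrownEtAl}. Information has also been placed in the timing of chaotic pulses \cite{Rulkov} and in the symbolic itinerary of an orbit \cite{HGO}. We know of no earlier determination of the rate that a time scaling can carry.

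Here we give a time-scaling scheme that is exactly immune to both maps and secure against much larger classes of attacks. It decodes without error under bounded noise, and a matching upper bound shows that its rate is asymptotically optimal. In particular, the added secrecy costs no rate to first order. The receiver samples the signal instead of synchronizing to it. The proofs use only the smoothness of the carrier, so they need no unverified hypothesis about an attractor.

Several tools are borrowed. Kolmogorov and Tikhomirov \cite{KT} counted Lipschitz functions by zigzag paths; see \cite{LF} for the interpretation of such counts as capacities. We extend their count to a carrier of varying slope with constraints on the timing, and attain it with a receiver that does not know the carrier. Coset coding is due to Ozarow and Wyner \cite{OW}. The reduction from noisy observation to probing follows Duc, Dziembowski and Faust \cite{DDF}, and the arguments about keys are Shannon's \cite{Sh49}.

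Section \ref{sec:ts} studies the signals that time scalings can produce. Section \ref{sec:app} states the main theorem and builds the scheme, Section \ref{sec:crypt} proves its security, and Section \ref{sec:ex} evaluates the rate for the Lorenz transmitter of \cite{MB}.

\section{Time Scaled Systems}\label{sec:ts}
Let $\phi(u,x_0)$ be the solution of $\dot x=f(x)$, and let $y(u)=c(\phi(u,x_0))$, $u\ge0$, be a scalar output. Fix $A\ge1$. We call $y$ a \emph{carrier} if it is $C^2$ and
\[
|y|,\ |y'|,\ |y''|\le A .
\]
If $f$ and $c$ are smooth, one value of $A$ serves for all orbits that stay in a given compact set.

Fix speeds $0<l<1<L$ and a duration $T\ge1$. A \emph{clock} is a Lipschitz function $\tau$ on $[0,T]$ with $\tau(0)=0$ and $l\le\tau'\le L$ almost everywhere. The curve $z(t)=\phi(\tau(t),x_0)$ solves the time-scaled system
\begin{equation}\label{eq:sys}
\dot z=\lambda(t)f(z),\qquad \lambda=\tau',
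\end{equation}
and its output is the \emph{signal} $s=y\circ\tau$.

In TS-CSK the speed depends on a bit $m$ and on the coordinate $\zeta(u)=\mathbf v^T\phi(u,x_0)$. It is $\Lambda_m$ when $\lfloor\zeta/h\rfloor$ is even and $\Lambda_{1-m}$ when it is odd, where
\[
1/\Lambda_0=1+\alpha,\qquad 1/\Lambda_1=1-\alpha,\qquad 0<|\alpha|<1 .
\]
Proposition 2.3 of \cite{MB} says that travel times are unchanged in the limit $h\to0$. We first compute the error, which carries the bit.

\begin{prop}[Return times of TS-CSK]\label{prop:stripes}
Let $\zeta$ be smooth on $[u_1,u_2]$, and suppose that its critical points $u_c$ are interior and nondegenerate. With bit $m$, the arc $[u_1,u_2]$ is covered in time
\[
u_2-u_1+(-1)^m\alpha\sqrt h\,R(1/h)+O(h),
\]
where
\[
R(\xi)=\frac{4\sqrt2}{\pi}\sum_{u_c}\sum_{i\ge1\ \mathrm{odd}}
\frac{\sin\bigl(\pi i\zeta(u_c)\xi+\frac\pi4\operatorname{sgn}\zeta''(u_c)\bigr)}{i^{3/2}\,|\zeta''(u_c)|^{1/2}} .
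\]
If there is at least one critical point, and the numbers $|\zeta(u_c)|$ are distinct and nonzero, then $\limsup_{h\to0}|R(1/h)|>0$.
\end{prop}
\begin{proof}
The time is $\int du/\lambda=u_2-u_1+(-1)^m\alpha\int(-1)^{\lfloor\zeta/h\rfloor}du$. The series $(-1)^{\lfloor x\rfloor}=\frac4\pi\sum_{i\ \mathrm{odd}}i^{-1}\sin\pi ix$ converges boundedly off the integers, so it can be integrated term by term. The stationary phase formula \cite[Ch.~VIII]{Stein} gives, for $\omega\ge1$,
\[
\int_{u_1}^{u_2}\sin(\omega\zeta)\,du=\sum_{u_c}\sqrt{\frac{2\pi}{\omega|\zeta''(u_c)|}}\,
\sin\Bigl(\omega\zeta(u_c)+\frac\pi4\operatorname{sgn}\zeta''(u_c)\Bigr)+O(1/\omega).
\]
With $\omega=\pi i/h$ the errors add up to $O(h\sum i^{-2})=O(h)$. Under the last hypothesis, the lowest frequency occurs in exactly one term of the absolutely convergent series $R$. Its mean Fourier coefficient is then nonzero, so $R$ does not tend to zero at infinity.
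\end{proof}

To remove this leak we restrict the clocks. Call $u$ a \emph{critical instant} if $y'(u)=0$. A clock is \emph{peak-preserving} if $\tau(T)=T$ and $\tau(u)=u$ at every critical instant in $[0,T]$.

Logarithms are to base $2$, and $H(p)=-p\log p-(1-p)\log(1-p)$. Put
\[
D=\frac{L-l}{2},\qquad \Phi(v)=D\,H\Bigl(\frac{v-l}{L-l}\Bigr),\qquad V=\int_0^T|y'(u)|\,du,
\]
and define
\begin{equation}\label{eq:E}
J(\tau)=\int_0^T|y'(\tau(t))|\,\Phi(\tau'(t))\,dt,\qquad
E=\sup_{\tau\ \text{peak-preserving}}J(\tau).
\end{equation}
Let $\gamma>0$ solve $2^{-\gamma l}+2^{-\gamma L}=1$. This is Shannon's equation for two symbols of unequal durations \cite{Sh48}.

\begin{prop}[Value of $E$]\label{prop:E}
Every clock with $\tau(T)=T$ has $J(\tau)\le\gamma DV$, and
\[
\Phi(1)V\le E\le\gamma DV .
\]
If the critical instants cut $[0,T]$ into finitely many intervals $I$, then
\[
E=\sum_I\min_{\mu\in\mathbb R}\Bigl\{\mu|I|+\int_I\max_{l\le v\le L}\frac{|y'(u)|\Phi(v)-\mu}{v}\,du\Bigr\}.
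\]
\end{prop}
\begin{proof}
Let $v=(1-p)l+pL$. Gibbs' inequality for the distribution $(2^{-\gamma l},2^{-\gamma L})$ gives $H(p)\le\gamma v$. Hence $J(\tau)\le\gamma D\int|y'(\tau)|\tau'\,dt=\gamma DV$. The clock $\tau(t)=t$ gives the lower bound.

A peak-preserving clock is chosen independently on each $I$. In terms of $g=(\tau^{-1})'\in[1/L,1/l]$, we must maximize $\int_I|y'|\,g\,\Phi(1/g)\,du$ subject to $\int_Ig=|I|$. The function $g\,\Phi(1/g)$ is concave because $\Phi$ is. So the optimal value is a concave function of the prescribed integral of $g$ on $[|I|/L,|I|/l]$. It has a supergradient $\mu$ at the interior point $|I|$. The expression in braces is the supremum of the Lagrangian. It is an upper bound for every $\mu$, and equality holds at the supergradient.
\end{proof}

We now count signals at a small resolution $\delta$. In the rest of this section, implied constants and the smallness of $\delta$ depend only on $l,L,A$. Divide $[0,T]$ into $\lceil T\delta^{-2/3}\rceil$ equal \emph{blocks} $[t_j,t_{j+1}]$, of length $\ell\in[\delta^{2/3}/2,\delta^{2/3}]$. For a clock $\tau$ put
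\begin{equation}\label{eq:data}
a_j=y'(\tau(t_j)),\qquad v_j=\frac{\tau(t_{j+1})-\tau(t_j)}{\ell},\qquad p_j=\frac{v_j-l}{2D},
\end{equation}
and $S(\tau)=\sum_j\ell|a_j|\Phi(v_j)$. A block is \emph{critical} if its image under $\tau$ contains a critical instant. Let $\tau^\circ$ equal $\tau$ on the critical blocks and the chord of $\tau$ on each other block.

\begin{prop}[Discretization]\label{prop:disc}
The function $\tau^\circ$ is a clock, and it is peak-preserving if $\tau$ is. Moreover,
\[
J(\tau)-O(T\ell)\le S(\tau)\le J(\tau^\circ)+O(T\ell).
\]
\end{prop}
\begin{proof}
Chords have slopes in $[l,L]$. A critical instant fixed by $\tau$ lies in a critical block, so $\tau^\circ$ fixes it too. On block $j$, both $y'\circ\tau$ and $y'\circ\tau^\circ$ are within $AL\ell$ of $a_j$. The first inequality therefore follows from Jensen's inequality for $\Phi$. For the second, $(\tau^\circ)'=v_j$ on noncritical blocks, while $|a_j|\le AL\ell$ on critical ones.
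\end{proof}

\begin{prop}[Number of distinguishable signals]\label{prop:pack}
Let $\mathcal T$ be a nonempty set of clocks whose signals are pairwise more than $2\delta$ apart in the supremum norm. Then
\[
\log|\mathcal T|\le\frac1\delta\sup_{\tau\in\mathcal T}J(\tau^\circ)+O\bigl(T\delta^{-2/3}\log(1/\delta)\bigr).
\]
\end{prop}
\begin{proof}
Group the clocks according to the integers $\lfloor\tau(t_j)/\delta^2\rfloor$. Each of these takes at most $L\ell/\delta^2+2$ values once the previous one is known. The logarithm of the number of groups is thus within the error term, and it suffices to bound one group. Fix a member $\tau_*$ of the group, with data \eqref{eq:data}.

On block $j$ all members take values in an interval on which $|y'|\le a:=|a_j|+2AL\ell$. Put
\[
w=\frac{2\delta}{a},\qquad d=\frac{w}{2D},\qquad \nu=\frac\ell d=\frac{\ell Da}{\delta},
\]
and note that $w\ge2\delta^2$. Cut the block into $\lfloor\nu\rfloor$ steps of length $d$ and at most one shorter step. To each member $\tau$ we attach a path $\psi$, with slope $l$ or $L$ on each step, such that
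\begin{equation}\label{eq:corr}
0\le\tau-\psi\le w .
\end{equation}
Start from $\psi(t_j)=\delta^2\lfloor\tau(t_j)/\delta^2\rfloor$, which is common to the group. On a step with slope $l$, the difference $\tau-\psi$ is nondecreasing. Choose this slope if the difference then ends at a value at most $w$. Otherwise choose slope $L$. The difference is now nonincreasing, and its final value has been lowered by at most $2Dd=w$, so it remains positive. This proves \eqref{eq:corr}.

Two members with the same paths on all blocks have signals at most $aw=2\delta$ apart on each block, so they coincide. It remains to count paths.

Let $n_1$ of the full steps have slope $L$, and let $n_0=\lfloor\nu\rfloor-n_1$. The increment of $\psi$ over the block is within $w$ of $l\ell+n_1w$. It is also within $w$ of the increment of $\tau$, which is within $2\delta^2\le w$ of $v_j\ell=l\ell+p_j\nu w$. Hence
\[
|n_1-p_j\nu|\le3,\qquad n_0\le(1-p_j)\nu+3 .
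\]
The function $G(x,x')=(x+x')\log(x+x')-x\log x-x'\log x'$ is nondecreasing in both variables. Therefore
\[
\log\binom{n_0+n_1}{n_1}\le G(n_1,n_0)\le G\bigl(p_j\nu+3,(1-p_j)\nu+3\bigr)=\nu H(p_j)+O(\log(\nu+2)).
\]
There are at most seven values of $n_1$ and two slopes for the short step. Also $\nu H(p_j)=\ell|a_j|\Phi(v_j)/\delta+O(\ell^2/\delta)$. Summing over the blocks, the logarithm of the size of the group is at most $S(\tau_*)/\delta+O(T\delta^{-2/3}\log(1/\delta))$. Proposition \ref{prop:disc} completes the proof.
\end{proof}

\section{Application to Chaos Encryption}\label{sec:app}
A \emph{scheme} assigns to each carrier $y$ a length $k=k(y)$, and to each plaintext $m\in\{0,1\}^k$ a clock, possibly at random. The sender runs \eqref{eq:sys} and transmits $s$. The receiver applies a measurable rule to the received signal $r$. It knows the time origin and the design constants, but neither $f$ nor $x_0$. The two parties may share a key. The scheme is \emph{$\delta$-reliable} if the receiver returns $m$ whenever
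\[
\sup_{[0,T]}|r-s|\le\delta .
\]

The intruder knows the scheme, $f$ and $x_0$, and has unlimited computing power. We consider three kinds of access to the transmission.
\begin{itemize}
\item \emph{Probes.} In one probe the intruder names an instant $t$, or names a position $u$ on the orbit, in which case $t=\tau^{-1}(u)$. She is told $t$ and the germ of $\tau$ at $t$, exactly. A probe thus gives a sample of $s$ with its one-sided derivatives, or the time of a chosen crossing of any Poincar\'e section. Probes may be chosen adaptively.
\item \emph{Noisy recording.} She sees the process $\int_0^ts+\sigma W(t)$ for $0\le t\le T$, where $W$ is an independent standard Brownian motion.
\item \emph{Exact recording.} She sees $s$ itself.
\end{itemize}

\begin{thm}\label{thm:main}
Given $l,L,A$ and $\varepsilon>0$, there are $\kappa,K,\delta_0>0$ such that the following hold for all $\delta<\delta_0$ and $T\ge1$. Put $q=\lfloor\kappa T/\delta\rfloor$.
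\begin{enumerate}
\item[(a)] There is a $\delta$-reliable scheme, with no key and with peak-preserving clocks, which for every carrier satisfies
\[
k\ge(E-\varepsilon T)/\delta
\]
and has these properties.
\begin{enumerate}
\item[(i)] The peaks of $s$ have the same heights and instants as those of $y$.
\item[(ii)] The answers to any $q$ adaptive probes have the same law for all plaintexts.
\item[(iii)] If $\sigma\ge K\delta^{3/2}$, the laws of the noisy recording under any two plaintexts are within $2^{-q}$ in total variation.
\item[(iv)] If a uniform key of $k$ bits is added to the plaintext, the exact recording has the same law for all plaintexts.
\end{enumerate}
\item[(b)] Every $\delta$-reliable scheme with peak-preserving clocks has
\[
k\le(E+\varepsilon T)/\delta ,
\]
even if no secrecy is required and the receiver knows the carrier. If the clocks only satisfy $\tau(T)=T$, then $k\le(\gamma DV+\varepsilon T)/\delta$.
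\item[(c)] A $\delta$-reliable scheme that has property (ii) for $\lceil ALT/\delta\rceil$ probes needs at least $2^k$ keys.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of (b)]
Fix the carrier and the key, and choose one clock for each plaintext. If two of the signals were at most $2\delta$ apart, their average would have to be decoded as both plaintexts. So Proposition \ref{prop:pack} applies to these $2^k$ clocks. In the first case $J(\tau^\circ)\le E$ by Proposition \ref{prop:disc}. In the second case $J(\tau^\circ)\le\gamma DV$ by Proposition \ref{prop:E}.
\end{proof}

We next construct the scheme of (a) and prove its reliability and rate. Properties (i)--(iv) and part (c) are proved in Section \ref{sec:crypt}.

\subsection{Peak-Preserving Time Scale scheme}
The Peak-Preserving Time Scale (PP-TS) scheme has parameters $\eta\in(0,1/4)$ and $n\in\mathbb N$. The constants are chosen in the order $\eta,n,\kappa,K,\delta_0$. Below, $C$ denotes constants that depend only on $l,L,A$. The symbols $O$ and $o$ refer to $\delta\to0$ and may also depend on $\eta$ and $n$. They are uniform in $y$ and $T$.

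\paragraph{Reference clock.}
The sender chooses a peak-preserving clock $\bar\tau$ with $J(\bar\tau)\ge E-\eta T$, independently of the plaintext. Let $a_j,v_j,p_j$ be its data \eqref{eq:data}, and let $u_j=\bar\tau(t_j)$. Block $j$ is \emph{active} if
\[
|a_j|\ge\eta,\qquad \eta\le p_j\le1-\eta .
\]
For small $\delta$ an active block is not critical. On inactive blocks the sender uses $\tau=\bar\tau^\circ$.

On an active block we drop the index from $a_j,v_j,p_j$ and measure $t\in[0,\ell]$ from the start of the block. The sender uses
\[
\tau=u_j+vt+\theta(t),\qquad\theta(0)=\theta(\ell)=0 .
\]
Any slope $|\theta'|\le2D\eta$ keeps the speed in $[l,L]$. Since $\ell^2=o(\delta)$, Taylor's formula gives
\begin{equation}\label{eq:lin}
s=y(u_j)+a\,(vt+\theta(t))+o(\delta).
\end{equation}
The block consists of a header, as many frames as fit after it, and a remainder on which $\theta=0$.

\paragraph{Header.}
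Let $\hat y,\hat a,\hat p$ be the numbers $y(u_j),a,p$ rounded to multiples of $\delta^2$. The header is the bit $1$, followed by these three numbers in a fixed format of $O(\log(1/\delta))$ bits. Each bit occupies a cell of length $2d_0$, where $d_0=5\delta/(2D\eta^2)$. For a bit $0$ we take $\theta=0$ on the cell. For a bit $1$ we take a symmetric tent of height $5\delta/|a|$, whose slopes have modulus $2D\eta^2/|a|\le2D\eta$. The header lasts $O(\delta\log(1/\delta))=o(\ell)$.

\paragraph{Frames.}
Put
\[
d=\frac{(1+\eta)\delta}{D|\hat a|},\qquad n_1=\lfloor\hat pn\rfloor,\qquad b=\Bigl\lfloor\log\binom n{n_1}\Bigr\rfloor .
\]
For small $\delta$ we have $|n_1-pn|\le2$. A frame starts with $\theta=0$ and has $n$ steps of length $d$. Of these, $n_1$ are run at speed $L$ and the others at speed $l$. The first $2^b$ arrangements, in lexicographic order, represent the values of $b$ \emph{raw bits}.

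After the $n$ steps, $\theta=2D(n_1-pn)d$ for every arrangement, so $|\theta|\le4Dd$. The frame ends with a piece of length $2d/\eta$ on which $\theta$ returns linearly to zero. Its slope has modulus at most $2D\eta$. A frame therefore lasts $(n+2/\eta)d=O(\delta)$.

Since $\log\binom n{n_1}\ge nH(n_1/n)-\log(n+1)$, we can fix $n=n(\eta)$ so that, on every active block,
\begin{equation}\label{eq:n}
\frac{b}{n+2/\eta}\ge H(p)-\eta>0 .
\end{equation}

Let $M$ be the total number of frames and $N$ the total number of raw bits. The resulting $\tau$ is a clock. It agrees with $\bar\tau$ on the critical blocks and at the ends of all blocks, so it is peak-preserving. It also has the following locality property.
\begin{quote}
(L) The positions and sizes of the frames depend only on the carrier. So does $\tau$ outside the frames and at their ends. Inside a frame, $\tau$ depends only on the carrier and on the $b\le n$ raw bits of that frame.
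\end{quote}

\paragraph{Coset coding.}
Each frame has $1\le b\le n$ and $d\ge\delta/(2AD)$. Hence
\begin{equation}\label{eq:N}
M\le N\le2ADT/\delta .
\end{equation}
Put $N_*=\lceil2ADT/\delta\rceil$, and let $\rho$ be the least integer with $2^\rho>\sum_{i\le2nq}\binom{N_*}{i}$. As in the Gilbert--Varshamov construction, choose $N$ columns in $\mathbb F_2^\rho$ one at a time. Each is the first vector that is not a sum of fewer than $2nq$ earlier columns, the empty sum included. The choice of $\rho$ makes this possible, and any set of at most $2nq$ columns is linearly independent.

Let $\mathcal C\subset\mathbb F_2^N$ be the row space of this matrix, and let $k=N-\dim\mathcal C\ge N-\rho$. The plaintexts label the cosets of $\mathcal C$ in a public order. The sender draws the word of raw bits uniformly from the coset of $m$. The independence of the columns gives a second property.
\begin{quote}
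(U) For every plaintext, any set of at most $2nq$ raw bits is jointly uniform.
\end{quote}

\begin{prop}[Reliability and rate]\label{prop:rate}
For suitable $\eta$ and $\kappa$ and all small $\delta$, the scheme is $\delta$-reliable and $k\ge(E-\varepsilon T)/\delta$.
\end{prop}
\begin{proof}
\emph{Reading the headers.} For a cell starting at $t$, the receiver computes
\[
r(t)-2r(t+d_0)+r(t+2d_0)
\]
and reads $1$ if the modulus exceeds $5\delta$. The noise contributes at most $4\delta$. By \eqref{eq:lin}, the signal contributes $o(\delta)$ for a bit $0$, and has modulus $10\delta+o(\delta)$ for a bit $1$. All headers are thus read correctly.

On an inactive block the signal also contributes $o(\delta)$. Indeed, if the block is not critical, $\tau$ is linear and \eqref{eq:lin} holds with $\theta=0$. If it is critical, $s$ varies by at most $AL^2\ell^2$. So the first cell of each block tells the receiver whether the block is active.

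\emph{Reading the frames.} The header determines $d,n_1,b$ and the positions of the frames. Put $\hat v=l+2D\hat p$. Suppose that a frame starts at $t_*$ and that $i_1$ of its first $i$ steps are fast. By \eqref{eq:lin},
\[
s(t_*+id)=\hat y+\hat a\bigl(\hat vt_*+(il+2Di_1)d\bigr)+o(\delta).
\]
The main terms for consecutive values of $i_1$ are $2D|\hat a|d=2(1+\eta)\delta$ apart, while the total error in $r$ is at most $\delta+o(\delta)$. The nearest main term therefore gives $i_1$. Doing this for every $i$ recovers the arrangement. The receiver thus obtains $N$, the raw word and its coset, which is $m$.

\emph{Counting the bits.} An active block holds at least $(1-o(1))\ell/((n+2/\eta)d)$ frames. By \eqref{eq:n}, it carries at least
\[
(1-o(1))\frac{\ell D|\hat a|\,(H(p)-\eta)}{(1+\eta)\delta}\ge\frac\ell\delta\bigl(|a|\Phi(v)-C\eta\bigr)
\]
raw bits. On an inactive block, $|a_j|\Phi(v_j)\le AD\,H(\eta)$, because $\eta\le H(\eta)$. Summing over the blocks and using Proposition \ref{prop:disc}, we get
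\[
N\ge\bigl(E-CTH(\eta)\bigr)/\delta .
\]
Choose $\eta$ with $CH(\eta)\le\varepsilon/2$. If $n\kappa/(AD)\le1/2$, the entropy bound for binomial sums gives $\rho\le N_*H(n\kappa/(AD))+1$. This is at most $\varepsilon T/(2\delta)$ once $\kappa$ and then $\delta$ are small. The claim follows from $k\ge N-\rho$.
\end{proof}

Two variants are worth noting. First, if there are finitely many critical instants, the two speeds $l$ and $L$ suffice, as in TS-CSK. Mark the critical instants, the ends of the blocks and frames, and the receiver's sampling instants. Between consecutive marks, replace $\tau$ by one slow and one fast piece with the same end values. This preserves the peaks, the decoding and (L).

Second, the choice $\bar\tau(t)=t$ needs no optimization. It gives $k\ge(\Phi(1)V-\varepsilon T)/\delta$ and $\sup|s-y|=O(\delta)$, uniformly in $T$. The transmitter then never drifts away from the free oscillator.

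\section{PP-TS Cryptanalysis}\label{sec:crypt}
We now prove the remaining parts of Theorem \ref{thm:main}. The carrier is fixed and known to the intruder throughout.

\subsection{Return Map and Return Time Map attacks}
The clock is an increasing homeomorphism of $[0,T]$. So $s$ has a local extremum at an interior point $t$ exactly when $y$ has one at $\tau(t)$. In that case $\tau(t)$ is a critical instant, which $\tau$ fixes, and hence $t=\tau(t)$. This proves (i). Every plot made from the heights and instants of the peaks, in any dimension, is identical to that of the free oscillator.

\subsection{Sampling and Poincar\'e section attacks}
By (L), each frame occupies a fixed time interval and has a fixed image under $\tau$. A probe of either type therefore designates at most two frames, and their raw bits determine its answer. Give the intruder all these bits, and condition on her own random choices.

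She is then a decision tree that reads at most $2nq$ raw bits. A leaf of the tree is reached exactly when some $i\le2nq$ specified bits take specified values. By (U), this has probability $2^{-i}$ for every plaintext. This proves (ii).

\subsection{Switch detection and other attacks on a noisy recording}
Switch detection, spectral analysis and synchronization attacks use the whole signal. Property (iii) covers all of them when the recording is noisy.

\begin{proof}[Proof of (iii)]
Given the raw word, the increments of the recording on different frames are independent. They are also independent of the increments outside the frames, whose law does not depend on the raw word.

For one frame, let $P_x$ be the law of the increments when its content is $x\in\{0,1\}^b$. The corresponding signals $s_x$ are $AL$-Lipschitz and agree at the start of the frame, which lasts $O(\delta)$. So $\|s_x-s_0\|_{L^2}\le C_1\delta^{3/2}$, where $C_1$ depends only on $l,L,A,\eta,n$. By the Cameron--Martin formula, the relative entropy of $P_x$ with respect to $P_0$ is $\|s_x-s_0\|_{L^2}^2/(2\sigma^2)$ in natural units. Pinsker's inequality bounds their total variation distance by $C_1/(2K)$.

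Put $\pi_0=2^nC_1/K$, and choose $K$ so that $\pi_0\le\kappa/(8eAD)$, which is less than $1$. As measures,
\[
\min_xP_x\ge P_0-\sum_x(P_0-P_x)_+ ,
\]
so $\min_xP_x$ has mass at least $1-\pi_0$. Hence there are probability measures $Q$ and $Q_x$ with
\[
P_x=(1-\pi_0)Q+\pi_0Q_x .
\]
The recording can thus be generated by selecting each frame independently with probability $\pi_0$, and consulting the raw bits of the selected frames only. The selection is independent of the raw word.

Conditionally on any selection of at most $q$ frames, (U) shows that the law of the recording does not depend on the plaintext. By \eqref{eq:N} and $q\ge\kappa T/(2\delta)$, the probability of selecting more than $q$ frames is at most
\[
\binom Mq\pi_0^q\le\Bigl(\frac{eM\pi_0}{q}\Bigr)^q\le2^{-q}.\qedhere
\]
\end{proof}

The exponent $3/2$ cannot be increased for any keyless $\delta$-reliable scheme with $k\ge1$. To see this, let the intruder divide $[0,T]$ into $n'=\lceil2ALT/\delta\rceil$ equal intervals and take the mean slope of her recording on each. The mean of $s$ on an interval is within $\delta/2$ of $s$ there, and the added Gaussian error has variance at most $4AL\sigma^2/\delta$. With probability at least
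\[
1-2n'\exp\bigl(-\delta^3/(32AL\sigma^2)\bigr),
\]
her step function is within $\delta$ of $s$, and the public receiver decodes it. This probability tends to one if $\sigma^2\log(T/\delta)=o(\delta^3)$.

\subsection{Brute Force attack on an exact recording}
If a uniform key is added to $m$ modulo $2$, the coset is uniform. The raw word is then uniform on $\mathbb F_2^N$ for every $m$, which proves (iv). The key can be replaced by the output of a pseudorandom generator in the usual way. An attack that distinguishes two plaintexts, run together with the transmitter, then distinguishes that output from uniform bits.

\begin{proof}[Proof of (c)]
Let the intruder sample $s$ at the multiples of $\delta/(AL)$ in $[0,T)$, and hold each value until the next sample. The resulting function is within $\delta$ of $s$. For a key $\omega$, let $\mathcal D_{\omega,m}$ be the set of sample vectors whose held function is decoded as $m$. For fixed $\omega$ these sets are disjoint.

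Let $P$ be the law of the samples, which by hypothesis is common to all plaintexts. Reliability gives $P(\bigcup_\omega\mathcal D_{\omega,m})=1$ for every $m$. Therefore
\[
2^k\le\sum_m\sum_\omega P(\mathcal D_{\omega,m})\le\#\{\omega\}.\qedhere
\]
\end{proof}

Thus $T/\delta$ is the exact order of the number of probes that can be resisted without a key.

\section{Example}\label{sec:ex}
Take the Lorenz transmitter of \cite{MB},
\[
\dot x_1=10(x_2-x_1),\qquad\dot x_2=(60-x_3)x_1-x_2,\qquad\dot x_3=x_1x_2-2x_3,
\]
with output $x_1$ and the same two speeds, $l=15/16$ and $L=15/14$. The system has a compact, forward invariant absorbing set, so Theorem \ref{thm:main} applies uniformly to all orbits that start there.

Here $D=15/224$ and $(1-l)/(L-l)=7/15$. We have $H(7/15)>0.9967$. Also $\gamma<0.9975$, because $2^{-0.9975\,l}+2^{-0.9975\,L}<0.9998$. Proposition \ref{prop:E} gives
\[
0.0667\,V\le E\le\gamma DV\le0.0668\,V .
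\]
Apart from the two end pieces, $V$ is the sum of the height differences between consecutive extrema of $x_1$. As $\delta\to0$, the scheme therefore sends about one secret bit each time $x_1$ travels a distance $15\delta$. Compared with the best scheme that covers the same arc in the same time, with no secrecy at all, it loses less than $0.2\%$ of the first-order rate.

\section{Conclusion}
A time scaling can carry $E/\delta$ bits, to first order, through noise of amplitude $\delta$ without moving a single peak, and it cannot carry more. The same rate is compatible with keyless secrecy against order $T/\delta$ exact measurements, and against a complete recording in white noise of amplitude of order $\delta^{3/2}$. An intruder who can reconstruct the signal as accurately as the receiver can be stopped only by a key.

The results are asymptotic, and we have not optimized $\kappa$, $K$ or $\delta_0$. The parties need a common time origin, and the sender must compute its orbit over $[0,T]$ in advance. Since $\tau(T)=T$, a long transmission can be split into windows of bounded length with fresh randomness, and the theorem then applies to each window. We leave open the exact secret rate against $\kappa T/\delta$ probes when $\kappa$ is not small.

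\end{document}
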